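\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{keylemma}[lemma]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}

\title[Generalised Lpas that are Morita equivalent to Lpas]{Generalised Leavitt path algebras that are Morita equivalent to ordinary Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bi-separated graphs whose Cohn-Leavitt path algebra is isomorphic to an ordinary Leavitt path algebra. This covers weighted graphs, separated graphs and hypergraphs of any size. The same condition characterises Morita equivalence to a Leavitt path algebra, and it holds iff $IJ=JI$ for all ideals $I,J$. We also show that a weighted Leavitt path algebra that is Morita equivalent to a Steinberg algebra is an ordinary Leavitt path algebra, unless some isotropy group contains both torsion and a nonabelian free subgroup. This exception does occur.
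\end{abstract}

\maketitle

\section{Introduction}
The Leavitt algebra $L_K(m,n)$ is universal among the $K$-algebras whose free modules of ranks $m$ and $n$ are isomorphic \cite{leavitt}. The Leavitt path algebras of directed graphs \cite{AAP,AMP} include the algebras $L_K(1,n)$. To reach the remaining Leavitt algebras, the construction was extended to separated graphs by P. Ara and K. Goodearl \cite{AG}, to weighted graphs by R. Hazrat \cite{H} and to hypergraphs by R. Preusser \cite{P3}. All these algebras belong to the class of Cohn-Leavitt path algebras $\A_K(\dot E)$ of bi-separated graphs, due to R. Mohan and B. N. Suhas \cite{MS}.

Each extension raises the question of which of its members were already there. For row-finite weighted graphs, Preusser \cite{P1} proved that $L_K(E,w)\cong L_K(F)$ for some row-finite graph $F$ iff $(E,w)$ satisfies a condition called (LPA). When $E$ and $F$ are both finite, a theorem of G. Abrams and T. G. Nam \cite{AN} allows one to replace isomorphism by Morita equivalence. That theorem rests on corners of Leavitt path algebras being Leavitt path algebras, which fails for infinite graphs \cite{ADN}. Recently Preusser's criterion was used in \cite{DHN} to separate vertex-weighted from unweighted algebras by graded $K$-theory. We know of no criterion for separated graphs, hypergraphs or bi-separated graphs.

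We strengthen Preusser's theorem in two ways. First, we answer the question for all bi-separated graphs and up to Morita equivalence (Theorem \ref{main1}). A graph-theoretic Condition (GLPA) implies that $\A_K(\dot E)$ is isomorphic to a Leavitt path algebra. If it fails, then $\A_K(\dot E)$ has ideals $I,J$ with $IJ\neq JI$. This rules out Morita equivalence to the Leavitt path algebra of any graph over any commutative ring, and even to any Steinberg algebra with abelian isotropy groups. That the ideals of $L_K(F)$ commute is known \cite{AAS}, \cite[Theorem 3.4]{Ran}. Our result says that this property characterises the ordinary Leavitt path algebras among the generalised ones.

Second, for weighted graphs we admit arbitrary ample groupoids, Hausdorff or not (Theorem \ref{main2}). One might hope that $L_K(E,w)$ is Morita equivalent to a Steinberg algebra only if (LPA) holds. This is false (Example \ref{exgroup}). We prove that it is true as soon as every isotropy group is torsion-free or has no nonabelian free subgroup. We do not classify the weighted graphs that give exceptions.

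Sections 2--4 contain the notation, the algebras and Condition (GLPA). Sections 5 and 6 treat the cases in which the condition holds and fails, respectively. Sections 7 and 8 deal with Steinberg algebras, and Section 9 collects the main results.

\section{Notation}
We fix a field $K$. Graphs $E=(E^0,E^1,s,r)$ are subject to no finiteness assumption unless one is stated. Our rings have local units, and modules are unital right modules. Ideals are two-sided. A ring $A$ has \emph{commuting ideals} if $IJ=JI$ for all ideals $I,J$ of $A$.

By \cite{AM}, rings $A$ and $A'$ are Morita equivalent iff there is a Morita context with unital bimodules $\mathcal P,\mathcal Q$ such that $\mathcal{PQ}=A$ and $\mathcal{QP}=A'$. For $K$-algebras, we speak of Morita equivalence \emph{over $K$} if the context is $K$-linear.

\section{Cohn-Leavitt path algebras of bi-separated graphs}

\begin{definition}[\cite{MS}]
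A \emph{bi-separated graph} $\dot E$ consists of a graph $E$ and two partitions of $E^1$, into \emph{rows} and into \emph{columns}. The edges in a row have a common source, the edges in a column have a common range, and a row and a column share at most one edge. In addition, some of the finite rows and finite columns are declared \emph{active}.
\end{definition}

We use a notation that treats rows and columns alike. The \emph{letters} are the symbols $e$ and $e^*$ $(e\in E^1)$, where $s(e^*)=r(e)$, $r(e^*)=s(e)$ and $e^{**}=e$. A \emph{line} is a row, or a set $\{e^*\mid e\in Y\}$ where $Y$ is a column. It is active if that row or column is. Every letter $x$ lies in a unique line $[x]$, and the letters in a line $\ell$ have a common source $s(\ell)$. Note that $[x]=[y]$ and $[x^*]=[y^*]$ together imply $x=y$.

\begin{definition}[\cite{MS}]\label{defalg}
The \emph{Cohn-Leavitt path algebra} $\A_K(\dot E)$ is the $K$-algebra generated by the vertices and the letters, subject to
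\begin{enumerate}[(i)]
\item $uv=\delta_{uv}u$ for vertices $u,v$,
\item $s(x)x=x=xr(x)$ for letters $x$,
\item $\displaystyle\sum_{x\in\ell,\ y\in\ell',\ [x^*]=[y^*]}xy^*=\delta_{\ell\ell'}s(\ell)$ for active lines $\ell,\ell'$.
\end{enumerate}
\end{definition}

\begin{example}\label{exclasses}
(a) Let the columns be singletons and active. This gives the Cohn-Leavitt algebras of separated graphs \cite{AG}. If moreover the rows are the nonempty sets $s^{-1}(v)$ and all finite rows are active, one gets the ordinary Leavitt path algebra $L_K(E)$. Its relations are (i), (ii) and
\[
\text{(CK1)}\quad e^*f=\delta_{ef}r(e),\qquad\text{(CK2)}\quad\sum_{e\in s^{-1}(v)}ee^*=v\ \text{ if }0<|s^{-1}(v)|<\infty .
\]

(b) A \emph{weighted graph} $(E,w)$ is a row-finite graph with a map $w:E^1\to\{1,2,\dots\}$. Call $e$ \emph{weighted} if $w(e)>1$, and let $w(v)$ be the largest weight of an edge emitted by $v$. Replace each edge $e$ by parallel edges $e_1,\dots,e_{w(e)}$. Take the rows $\{e_i\mid s(e)=v,\ w(e)\geq i\}$ and the columns $\{e_1,\dots,e_{w(e)}\}$, all active. The resulting algebra is $L_K(E,w)$. If $X_v$ is the matrix with $(i,e)$-entry $e_i$ and $X_v^*$ the matrix with $(e,i)$-entry $e_i^*$, where $1\leq i\leq w(v)$, $s(e)=v$ and $e_i=e_i^*=0$ for $i>w(e)$, then (iii) reads
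\begin{equation}\label{eqX}
X_vX_v^*=\diag(v,\dots,v),\qquad X_v^*X_v=\diag\big(r(e)\mid s(e)=v\big).
\end{equation}

(c) In a \emph{hypergraph} every hyperedge $h$ has a nonempty finite family $(u_i)$ of sources and a nonempty finite family $(v_j)$ of ranges. Replace $h$ by a full matrix of edges $h_{ij}$ from $u_i$ to $v_j$, all of whose rows and columns are active. This gives the algebras of \cite{P3}.
\end{example}

\section{The Condition (GLPA)}

\begin{definition}
A line is \emph{trivial} if it is active and has exactly one element. An edge $e$ is \emph{thin} if $[e]$ and $[e^*]$ are both trivial. A \emph{cluster} is a connected component of the undirected multigraph formed by $E^0$ and the thin edges. Fix a spanning tree in each cluster. A \emph{defect} of a cluster is either a thin edge of the cluster outside its spanning tree, or a nontrivial line whose source lies in the cluster.
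\end{definition}

The number of defects does not depend on the spanning tree.

\begin{definition}\label{defGLPA}
\emph{Condition (GLPA)} is the conjunction of the following.
\begin{enumerate}[({GLPA}1)]
\item There are no distinct rows $X_1,X_2$ and distinct columns $Y_1,Y_2$ such that all four sets $X_i\cap Y_j$ are nonempty.
\item If $x$ is a letter and $[x^*]$ is inactive, then $[x]$ is trivial.
\item No cluster has two defects.
\end{enumerate}
\end{definition}

\begin{remark}\label{remLPA}
Preusser's Condition (LPA) for a weighted graph asks for four things. No vertex emits two weighted edges. No vertex reachable from the range of a weighted edge emits two edges. If some vertex is reachable from the ranges of two weighted edges, then the source of one of them is reachable from the range of the other. Finally, a cycle that is reachable from the range of a weighted edge contains that edge. For weighted graphs this is equivalent to (GLPA), see Theorem \ref{main2}.
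\end{remark}

\section{Presence of Condition (GLPA)}
The next proof combines the reversal of edges used in \cite{P1} with outsplitting and with the passage from Cohn to Leavitt path algebras in \cite[Theorem 1.5.18]{AAS}.

\begin{theorem}\label{thmpres}
If $\dot E$ satisfies Condition (GLPA), then $\A_K(\dot E)\cong L_K(F)$ for some graph $F$. If all lines are finite, then $F$ can be chosen row-finite.
\end{theorem}
\begin{proof}
{\bf Part I} We simplify the relations. By (GLPA1), the sum in (iii) has at most one term when $\ell\neq\ell'$. If $x\neq y$ lie in a common line, then $[x^*]$ and $[y^*]$ are distinct, and they are active by (GLPA2). Hence (iii) is equivalent to
\begin{enumerate}[(a)]
\item $\sum_{x\in\ell}xx^*=s(\ell)$ for every active line $\ell$, and
\item $x^*y=0$ whenever $x\neq y$ and $[x]=[y]$.
\end{enumerate}
If $[x]$ is active, these give $xx^*x=x$ and $x^*xx^*=x^*$. By (GLPA2) one of $[x]$ and $[x^*]$ is active, so both identities hold for every letter $x$.

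\medskip\noindent
{\bf Part II} We construct $F$. Choose a root in each cluster, namely the source of the defect if there is one. For a vertex $u$ other than a root, let $\ell_u=\{x\}$, where $x$ is the first letter of the tree path from $u$ to the root. For a root $u$, let $\ell_u$ be the defect if that is a line, $\{e\}$ if the defect is a thin edge $e$, and $\emptyset$ if there is no defect. Put $M=\bigcup_u\ell_u$.

By (GLPA3) every nontrivial line is one of the $\ell_u$, and $M$ contains exactly one of $e,e^*$ for each thin edge $e$. So for every letter $x$, at least one of $x,x^*$ lies in $M$, and $[x]$ is trivial if $x\notin M$. Call $x\in M$ \emph{double} if $x^*\in M$, and \emph{single} otherwise. If $x$ is double, then $[x]$ and $[x^*]$ are nontrivial, hence active by (GLPA2), hence finite.

For each $u$ we define a finite nonempty set $\Pi_u$ of symbols. It contains a symbol $p_x$ for each $x\in\ell_u$ if $\ell_u$ is finite, and a symbol $p_u$ unless $\ell_u$ is an active line. Let $F^0=\bigsqcup_u\Pi_u$. The edges of $F$ are as follows.
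\begin{itemize}
\item For each single $x$ and each $\pi\in\Pi_{r(x)}$ there is an edge $(x,\pi)$ with range $\pi$. Its source is $p_x$ if $[x]$ is finite, and $p_{s(x)}$ otherwise.
\item For each double $e\in E^1$ there is an edge $\bar e$ from $p_e$ to $p_{e^*}$.
\end{itemize}
If all lines are finite, then $F$ is row-finite.

\medskip\noindent
{\bf Part III} We construct the isomorphism. Set
\[
\phi(p_x)=xx^*,\quad \phi(p_u)=u-\sum_{p_x\in\Pi_u}xx^*,\quad \phi((x,\pi))=x\phi(\pi),\quad \phi(\bar e)=e,
\]
and $\phi((x,\pi)^*)=\phi(\pi)x^*$, $\phi(\bar e^*)=e^*$. By Part I the elements $\phi(\pi)$ $(\pi\in\Pi_u)$ are orthogonal idempotents with sum $u$, and relation (ii) for $F$ is respected. For single $x$ the line $[x^*]$ is trivial, so $x^*x=r(x)$. Together with (b) this gives (CK1). Relation (CK2) is required only at the $p_x$ with $x$ single and at the $p_e$ with $e\in E^1$ double. There it reads $\sum_\pi x\phi(\pi)x^*=xx^*$ and $ee^*=ee^*$. So we get a homomorphism $\phi:L_K(F)\to\A_K(\dot E)$.

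In the other direction set $\psi(u)=\sum_{\pi\in\Pi_u}\pi$, $\psi(x)=\sum_\pi(x,\pi)$ for single $x$, $\psi(e)=\bar e$ for double $e\in E^1$, and $\psi(x^*)=\psi(x)^*$. Relations (i) and (ii) are clear. For single $x$ we have $\psi(x^*)\psi(x)=\psi(r(x))$, which is (a) for the line $\{x^*\}$. If $\ell_u$ is finite and $x\in\ell_u$, then $\psi(x)=p_x\psi(x)$ and $\psi(x)\psi(x^*)=p_x$. This gives (b) for $\ell_u$, and (a) if $\ell_u$ is active. For infinite $\ell_u$, relation (b) follows from (CK1). Thus $\psi$ is a homomorphism. The formulas just noted show that $\phi\psi$ and $\psi\phi$ fix the generators.
\end{proof}

\section{Absence of Condition (GLPA)}
Write $\A=\A_K(\dot E)$. Let $W$ be a vector space whose dimension is infinite and at least $|E^1|$, and let $\Omega=\End_K(W)$. Let $\Lambda$ be the algebra of upper triangular $2\times2$ matrices over $K$, and put
\[
R=\Omega\otimes_K\Lambda,\qquad \xi=\begin{pmatrix}1&0\\0&0\end{pmatrix}\in\Lambda,\qquad\eta=\begin{pmatrix}0&1\\0&0\end{pmatrix}\in\Lambda .
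\]
Then $\xi$ and $\eta$ commute with $\Omega$, we have $\eta R\xi=0$, and $\omega\xi\eta\neq0$ for all nonzero $\omega\in\Omega$. Since $\eta\xi=0$, the matrices
\[
g=\begin{pmatrix}\xi&\xi\eta-1\\1&\eta\end{pmatrix},\qquad h=\begin{pmatrix}\eta&1\\-1&\xi\end{pmatrix}
\]
in $M_2(R)$ are mutually inverse.

\begin{definition}
A \emph{realisation} is a map $\rho$ from the letters to $R$ that satisfies the relations (iii) with each $s(\ell)$ replaced by $1$.
\end{definition}

A realisation defines a homomorphism $\hat\rho$ from $\A$ to the finitely supported $E^0\times E^0$ matrices over $R$. It sends a vertex $u$ to the matrix unit at $(u,u)$, and a letter $x$ to $\rho(x)$ placed at $(s(x),r(x))$. For $a\in u\A u'$ we write $\rho(a)$ for the $(u,u')$-entry of $\hat\rho(a)$.

For a line $\ell$, let $\ell^+=\ell$ if $\ell$ is active. Otherwise let $\ell^+$ be $\ell$ with one extra index adjoined. A \emph{frame} for $\ell$ is a family $\iota_i,\pi_i\in R$ $(i\in\ell^+)$ such that $\pi_i\iota_j=\delta_{ij}$ and, if $\ell$ is active, $\sum_i\iota_i\pi_i=1$. Frames exist inside $\Omega$, because $W\cong\bigoplus_{\ell^+}W$. For trivial lines we always take $\iota=\pi=1$. Given frames for all lines, put $\rho_0(x)=\iota_x\pi_{x^*}$. Then
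\begin{equation}\label{eqstd}
\rho_0(x)\rho_0(y^*)=\delta_{xy}\iota_x\pi_x\qquad\text{whenever }[x^*]=[y^*],
\end{equation}
so $\rho_0$ is a realisation.

\begin{keylemma}\label{key}
If $\dot E$ violates Condition (GLPA), then there are a realisation $\rho$, vertices $u,u'$ and elements $a\in u\A u'$, $b\in u'\A u$ such that $\rho(a)\in R\xi R$, $\rho(b)\in R\eta R$ and $\rho(ab)\neq0$.
\end{keylemma}
\begin{proof}
We start with frames inside $\Omega$. Unless stated otherwise, $\rho$ agrees with $\rho_0$.

\medskip\noindent
\emph{Case 1: (GLPA1) fails.} Let $X_i\cap Y_j=\{e_{ij}\}$ for $i,j\in\{1,2\}$. Since $W\oplus W\cong W$, there are $\sigma_i,\tau_i,\sigma_j',\tau_j'\in\Omega$ with $\tau_i\sigma_i=\tau'_j\sigma'_j=1$ and
\[
\sigma_i\tau_i=\sum_{j=1}^2\iota_{e_{ij}}\pi_{e_{ij}},\qquad\sigma_j'\tau_j'=\sum_{i=1}^2\iota_{e_{ij}^*}\pi_{e_{ij}^*}.
\]
Set $\rho(e_{ij})=\sigma_ig_{ij}\tau_j'$ and $\rho(e_{ij}^*)=\sigma_j'h_{ji}\tau_i$. Consider a product $xy^*$ with $[x^*]=[y^*]$. If exactly one of $x,y$ is among these eight letters, the product vanishes under both $\rho_0$ and $\rho$. The products in which both are among them contribute
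\[
\sum_j\rho(e_{ij})\rho(e_{i'j}^*)=\delta_{ii'}\sigma_i\tau_i\qquad\text{and}\qquad\sum_i\rho(e_{ij}^*)\rho(e_{ij'})=\delta_{jj'}\sigma'_j\tau'_j ,
\]
as they do under $\rho_0$. So $\rho$ is a realisation. Take $a=e_{11}$ and $b=e_{11}^*$. Then $\rho(a)=\xi\sigma_1\tau_1'$, $\rho(b)=\eta\sigma_1'\tau_1$ and $\rho(ab)=\sigma_1\tau_1\xi\eta\neq0$.

\medskip\noindent
\emph{Case 2: (GLPA2) fails.} Let $[x^*]$ be inactive and $[x]$ nontrivial. If $[x]$ is inactive too, then $x$ and $x^*$ occur in no relation (iii). We then set $\rho(x)=\xi$, $\rho(x^*)=\eta$, $a=x$ and $b=x^*$.

Otherwise $[x]$ contains a letter $y\neq x$. Let $o$ be the extra index of $[x^*]$ and set
\[
\rho(x)=\iota_x\pi_{x^*}+\eta\,\iota_y\pi_o,\qquad\rho(x^*)=\iota_{x^*}\pi_x+\xi\,\iota_o\pi_y .
\]
As $[x^*]$ is inactive, $x$ and $x^*$ enter (iii) only through products $xz^*$ and $zx^*$ with $[z^*]=[x^*]$. These keep the values \eqref{eqstd}, since $\eta\xi=0$. So $\rho$ is a realisation. For $a=x^*y$ and $b=y^*x$ we get $\rho(a)=\xi\iota_o\pi_{y^*}$, $\rho(b)=\eta\iota_{y^*}\pi_o$ and $\rho(ab)=\iota_o\pi_o\xi\eta\neq0$.

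\medskip\noindent
\emph{Case 3: (GLPA3) fails.} Let $\lambda_1,\lambda_2$ be two defects of a cluster, and let $v$ be a vertex of that cluster. For a vertex $u$ of the cluster, let $\gamma_u$ be the product of the letters on the tree path from $v$ to $u$, with $\gamma_v=v$. We will not change the values on thin tree edges, so $\rho(\gamma_u)=\rho(\gamma_u^*)=1$.

Identify $W$ with $W\oplus W$, and hence $R$ with $M_2(R)$. Put $P=\diag(1,0)$, $g_1=1$ and $g_2=g$. For $k=1,2$ we find $c_k\in v\A v$ with $\rho(c_k)=g_kPg_k^{-1}$.

Suppose $\lambda_k$ is a nontrivial line, and pick $x\in\lambda_k$. Since $|\lambda_k^+|\geq2$, we may choose its frame so that $\iota_x\pi_x=P$. Now replace this frame by the frame $g_k\iota_i,\ \pi_ig_k^{-1}$ in the definition of $\rho_0$. By \eqref{eqstd}, $c_k=\gamma_{s(x)}xx^*\gamma_{s(x)}^*$ has the required value.

Suppose $\lambda_k$ is a thin edge $e$ outside the tree. The relations (iii) that involve $e$ or $e^*$ only require $\rho(e)$ and $\rho(e^*)$ to be mutually inverse. Choose $\omega\in\Omega$ with $\omega^2-\omega+1=0$, and set $\rho(e)=g_k\diag(1,\omega)g_k^{-1}$ and $\rho(e^*)=\rho(e)^{-1}$. With $d=\gamma_{s(e)}e\gamma_{r(e)}^*$, the element $c_k=d^2-d+v$ has the required value.

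The changes made for $\lambda_1$ and $\lambda_2$ are independent of each other, so we obtain a realisation with
\[
\rho(c_1)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\rho(c_2)=\begin{pmatrix}\xi\eta&\xi\\\eta&1\end{pmatrix}.
\]
Take $a=c_1c_2(v-c_1)$ and $b=(v-c_1)c_2c_1$. Then $\rho(a)\in\xi\Omega$, $\rho(b)\in\eta\Omega$ and $\rho(ab)=P\xi\eta\neq0$.
\end{proof}

\begin{theorem}\label{thmabs}
If $\dot E$ violates Condition (GLPA), then $\A_K(\dot E)$ does not have commuting ideals.
\end{theorem}
\begin{proof}
Take $\rho,a,b$ as in Lemma \ref{key}, and let $I=\A a\A$ and $J=\A b\A$. Then $\hat\rho(JI)=0$ because $\eta R\xi=0$, whereas $\hat\rho(ab)\neq0$.
\end{proof}

\section{Steinberg algebras with abelian isotropy groups}

\begin{lemma}\label{lemmor}
Having commuting ideals passes to quotients, to corners $\varepsilon A\varepsilon$ with $\varepsilon=\varepsilon^2\in A$, and to Morita equivalent rings.
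\end{lemma}
\begin{proof}
For quotients this is clear. For ideals $\mathfrak a,\mathfrak b$ of $\varepsilon A\varepsilon$ we have $\mathfrak{ab}=\varepsilon(A\mathfrak aA)(A\mathfrak bA)\varepsilon$. A Morita context gives a bijection $I\mapsto\mathcal QI\mathcal P$ between ideals that preserves products.
\end{proof}

Let $G$ be an ample groupoid, that is, an \'etale groupoid with a basis of compact open bisections and with Hausdorff unit space $G^{(0)}$. We do not assume that $G$ is Hausdorff. For a commutative unital ring $k$, the \emph{Steinberg algebra} $A_k(G)$ is the $k$-span of the characteristic functions $1_B$ of the compact open bisections, under convolution \cite{St1}. Every Leavitt path algebra $L_k(F)$ has this form, with $G$ Hausdorff and all isotropy groups trivial or infinite cyclic; see \cite{Rig}.

Below, $U$ and $V$ denote compact open subsets of $G^{(0)}$. For units $x,y$, let $xGy$ be the set of arrows with range $x$ and source $y$, and let $f_{xy}$ be the restriction of $f\in A_k(G)$ to $xGy$. The function $f$ is nonzero at only finitely many arrows with a given source or a given range. We regard $f_{xy}$ as an element of the groupoid ring $kG$. Then $(ff')_{xz}=\sum_yf_{xy}f'_{yz}$.

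\begin{lemma}\label{lemloc}
If $f_{xy}=0$, then $1_Uf1_V=0$ for some $U\ni x$ and $V\ni y$. If $f$ vanishes on all arrows with source $y$, then $f1_V=0$ for some $V\ni y$.
\end{lemma}
\begin{proof}
Write $f=\sum_ic_i1_{B_i}$. If $B_i$ misses $xGy$, then the compact set $(r,s)(B_i)$ misses $(x,y)$, so $UB_iV=\emptyset$ for small $U,V$. The $B_i$ that contain a given $\gamma\in xGy$ all have the same restriction $B_iV$ for small $V$, and their coefficients sum to $f(\gamma)=0$. This proves the first claim. The second follows from it by compactness of $\bigcup_ir(B_i)$.
\end{proof}

The next proof determines an ideal from its restrictions to isotropy groups, an idea that is developed in \cite{RH}.

\begin{theorem}\label{thmab}
If all isotropy groups of $G$ are abelian, then $A=A_k(G)$ has commuting ideals.
\end{theorem}
\begin{proof}
For an ideal $I$ put $I_{xy}=\{f_{xy}\mid f\in I\}$. Given $f,f'$ and $x,y,z$, we have $f_{xy}f'_{yz}=(f1_Vf')_{xz}$ for small $V\ni y$. Hence $I_{xy}J_{yz}\subseteq(IJ)_{xz}$ for all ideals $I,J$. Let $a\in I_{xy}$ and $b\in J_{yz}$ be nonzero, and choose $\gamma\in xGy$ and $\delta\in yGz$. Since $k[yGy]$ is commutative,
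\[
ab=\gamma(\gamma^{-1}a)(b\delta^{-1})\delta=\gamma\,b\,(\delta^{-1}\gamma^{-1})\,a\,\delta\in A_{xy}J_{yz}A_{zx}I_{xy}A_{yz}\subseteq(JI)_{xz}.
\]
So for each $f\in IJ$ and all $x,z$ there is an $f'\in JI$ with $f_{xz}=f'_{xz}$. By Lemma \ref{lemloc}, $1_Uf1_V=1_Uf'1_V\in JI$ for some $U\ni x$ and $V\ni z$.

Choose a compact open $Z\subseteq G^{(0)}$ with $f=1_Zf1_Z$. By compactness, $Z\times Z$ can be partitioned into finitely many sets $U\times V$ with $1_Uf1_V\in JI$. Summing gives $f\in JI$. By symmetry $IJ=JI$.
\end{proof}

\begin{remark}\label{remab}
A bi-separated graph with one vertex and two thin loops yields the group algebra of the free group of rank two. It violates (GLPA3). So for general bi-separated graphs, torsion-free isotropy does not force (GLPA). For weighted graphs it does, as we show next.
\end{remark}

\section{Steinberg algebras with arbitrary isotropy groups}
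In this section $(E,w)$ is a weighted graph and $L=L_K(E,w)$. We first describe the $L$-modules. The spaces $Q_i$ below correspond to the extra generators of the $\mathcal V$-monoid in \cite{P2}.

\begin{lemma}\label{lemmod}
The category of $L$-modules is equivalent to the category of the following data:
\begin{itemize}
\item a vector space $M_u$ for each vertex $u$;
\item for each non-sink $u$, vector spaces $Q_0,\dots,Q_{w(u)}$ with $Q_0=Q_{w(u)}=0$, and isomorphisms
\[
Q_{i-1}\oplus M_u\cong Q_i\oplus\bigoplus_{s(e)=u,\ w(e)=i}M_{r(e)}\qquad(1\leq i\leq w(u)).
\]
\end{itemize}
Submodules of projective $L$-modules are projective.
\end{lemma}
\begin{proof}
Fix a non-sink $u$. For $1\leq i\leq w(u)$ let $Y_i$ be a copy of $M_u$, and let $Z_i$ be the direct sum of the $M_{r(e)}$ with $s(e)=u$ and $w(e)=i$. We write $Y_{\leq i}$, $Z_{>i}$ and so on for partial sums. By \eqref{eqX}, a module structure with $Mu=M_u$ amounts to an identification $\bigoplus Y_i=\bigoplus Z_i$ for each $u$. The conditions $e_i=e_i^*=0$ for $i>w(e)$ say that $Y_i\subseteq Z_{\geq i}$ and $Z_i\subseteq Y_{\leq i}$.

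Given such an identification, put $Q_i=Y_{\leq i}\cap Z_{>i}$. The modular law gives
\[
Q_{i-1}\oplus Y_i=Y_{\leq i}\cap Z_{\geq i}=Q_i\oplus Z_i .
\]
Conversely, isomorphisms $Q_{i-1}\oplus Y_i\cong Q_i\oplus Z_i$ successively identify all the spaces $Z_{\leq i}\oplus Q_i\oplus Y_{>i}$ for $0\leq i\leq w(u)$. Under this identification $Y_{\leq i}=Z_{\leq i}\oplus Q_i$ and $Z_{>i}=Q_i\oplus Y_{>i}$. So the required inclusions hold and $Q_i=Y_{\leq i}\cap Z_{>i}$. The two constructions are functorial and mutually inverse.

Now form a separated graph with a vertex for each $M_u$, a vertex for each $Q_i$ with $0<i<w(u)$, and a vertex for each of the isomorphisms. The last kind of vertex emits two active rows, whose ranges list the summands on the two sides. The modules over its Leavitt path algebra are equivalent to our data. By \cite{AG}, the unitisation of the Leavitt path algebra of a separated graph is hereditary. This gives the last assertion.
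\end{proof}

We need the basis of $L$ found in \cite[Theorem 16]{HP}. For each non-sink $u$ fix an edge $e^u$ of maximal weight in $s^{-1}(u)$. The words $e^u_i(e^u_j)^*$ and $e_1^*f_1$ are \emph{forbidden}. A \emph{nod-path} is a vertex or a composable word in the letters $e_i,e_i^*$ without forbidden subwords. The nod-paths form a basis of $L$. The Key Lemma of \cite[Section 6]{P1} states that if (LPA) fails, then some nod-path begins with $e_2$ and ends with $e_2^*$ for a weighted edge $e$.

\begin{lemma}\label{lemp}
If (LPA) fails, then there are a vertex $v$ and elements $p,q\in vLv$ with the following properties.
\begin{enumerate}[(a)]
\item $apb\neq0$ for all nonzero $a\in Lv$ and $b\in vL$.
\item $p$ and $q$ generate a free subalgebra of rank two.
\item There is a homomorphism $\theta:L\to L[t]$ which fixes $v$ and becomes the identity at $t=0$, such that the coefficient of $t$ in $\theta(p)$ is not in $LpL$.
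\end{enumerate}
\end{lemma}
\begin{proof}
Choose a shortest nod-path of the form $e_2mf_2^*$, where $e,f$ are weighted edges and the word $m$ may be empty. Whether $g_ix$ or $xg_i^*$ is forbidden does not depend on $i$. If $m$ contained a letter $g_i$ with $g$ weighted, we could delete everything before that letter and replace it by $g_2$, contradicting minimality. A letter $g_i^*$ is treated symmetrically. So $m$ involves only edges of weight $1$. Put $v=s(e)$ and
\[
p=e_2mf_2^*f_2m^*e_2^*,\qquad q=e_1mf_2^*f_2m^*e_2^*,\qquad q'=e_2mf_2^*f_1m^*e_2^* .
\]
These are distinct nod-paths of equal length.

No forbidden word ends in $e_2$ or begins with $e_2^*$. Hence $\alpha p\beta$ is a nod-path for all nod-paths $\alpha$ ending at $v$ and $\beta$ starting at $v$. So $apb$ is computed as in a free algebra, which gives (a). It also follows that $LpL$ is spanned by the nod-paths containing $p$. Distinct words in $p$ and $q$ are distinct nod-paths, which gives (b).

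For (c), let $\epsilon=v-\sum g_1g_1^*$, the sum being over the edges $g\in s^{-1}(v)$ of weight $1$. For $g\in s^{-1}(v)$, \eqref{eqX} shows that $\epsilon g_1=g_1$ if $g$ is weighted and $\epsilon g_1=0$ otherwise. Let $N$ be the $w(v)\times w(v)$ matrix whose only nonzero entry is $\epsilon$ at position $(2,1)$. Define
\[
\theta(X_v)=(1+tN)X_v,\qquad\theta(X_v^*)=X_v^*(1-tN),
\]
and let $\theta$ fix all other generators. Explicitly, $g_2\mapsto g_2+tg_1$ and $g_1^*\mapsto g_1^*-tg_2^*\epsilon$ for the weighted $g\in s^{-1}(v)$, and nothing else changes. In particular, the prescribed zero entries of $X_v$ and $X_v^*$ remain zero. Since $N^2=0$, the relations \eqref{eqX} are preserved, so $\theta$ is a homomorphism. It fixes $m$, $m^*$, $e_2^*$ and $f_2^*$. Hence the coefficient of $t$ in $\theta(p)$ is $q$ or $q+q'$, and neither lies in $LpL$.
\end{proof}

\begin{lemma}\label{lemcorner}
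Suppose that (LPA) fails and that $L$ is Morita equivalent over $K$ to $A_K(G)$. Let $v$ be as in Lemma \ref{lemp}. Then there is a unit $x$, with isotropy group $\Gamma$, such that $vLv$ is isomorphic to a corner of $M_n(K\Gamma)$ for some $n$. If $G$ is Hausdorff, then $x$ can be chosen isolated in $G^{(0)}$.
\end{lemma}
\begin{proof}
Take a Morita context with $\mathcal{PQ}=L$ and $\mathcal{QP}=A_K(G)$. Lemma \ref{lemp}(a) extends to nonzero $a\in\mathcal Qv$ and $b\in v\mathcal P$. Indeed, by unitality there are $a'\in\mathcal P$ and $b'\in\mathcal Q$ with $a'a\neq0\neq bb'$, and then $(a'a)p(bb')\neq0$.

Write $v=\sum_{i=1}^l\alpha_i\beta_i$ with $\alpha_i\in v\mathcal P$ and $\beta_i\in\mathcal Qv$. The map $z\mapsto(\beta_iz\alpha_j)_{ij}$ is an isomorphism from $vLv$ onto a corner $\varepsilon A\varepsilon$ of $A=M_l(A_K(G))$. Let $f$ be the image of $p$. Looking at matrix entries, we get from the previous paragraph that
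\begin{equation}\label{eqreg}
cfc'\neq0\quad\text{whenever }c,c'\in A\text{ and }c\varepsilon\neq0\neq\varepsilon c'.
\end{equation}
The algebra $A$ is the Steinberg algebra of the product of $G$ with the full equivalence relation on $l$ points. Passing to this product changes neither the isotropy groups, nor the Hausdorff property, nor whether a unit is isolated. So we may assume that $A=A_K(G)$.

Let $Z$ and $Z'$ be the sets of ranges and of sources of the arrows at which $\varepsilon$ is nonzero. If $x\in Z$ and $y\in Z'$, then $1_U\varepsilon\neq0\neq\varepsilon1_V$ for all $U\ni x$ and $V\ni y$. By \eqref{eqreg} and Lemma \ref{lemloc}, $f_{xy}\neq0$. Since $f$ is nonzero at only finitely many arrows with a given source or range, $Z_0=Z\cup Z'$ is finite. It also lies in a single orbit.

Let $G_0$ be the groupoid of all arrows with source and range in $Z_0$. Then $KG_0\cong M_n(K\Gamma)$, where $n=|Z_0|$ and $\Gamma=xGx$ for any $x\in Z_0$. Restriction $A\to KG_0$ is a surjective linear map, because each arrow of $G_0$ lies in a compact open bisection containing no other arrow of $G_0$. For $c\in A$, the function $\varepsilon c\varepsilon$ is supported in $G_0$ and is the product in $KG_0$ of the three restrictions. So $\varepsilon A\varepsilon\cong\varepsilon KG_0\varepsilon$.

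If $G$ is Hausdorff, then $\varepsilon$ is locally constant. So the finite set $Z_0$ is open, and its points are isolated.
\end{proof}

\begin{lemma}\label{lemtree}
If $L$ is Morita equivalent to $A=A_K(G)$, then every isotropy group $\Gamma=xGx$ acts on a tree with finite stabilisers. Hence its finitely generated subgroups are virtually free, and $\Gamma$ is free if it is torsion-free.
\end{lemma}
\begin{proof}
For an $A$-module $M$ consider the stalk (cf.\ \cite{St2})
\[
M_x=M/\{m\mid m1_U=0\text{ for some }U\ni x\}.
\]
An element $\gamma\in\Gamma$ acts on $M_x$ through $1_B$, for any compact open bisection $B\ni\gamma$. The functor $M\mapsto M_x$ is exact and preserves direct sums. By Lemma \ref{lemloc}, $(1_UA)_x$ is the vector space on the arrows with source $x$ and range in $U$. This is a free $K\Gamma$-module. So the functor preserves projectives.

Let $N$ be the vector space on the orbit of $x$, with $A$ acting by $y\cdot f=\sum_{r(\gamma)=y}f(\gamma)s(\gamma)$. Then $N_x$ is the trivial $K\Gamma$-module $K$. By Lemma \ref{lemmod}, $N$ has projective dimension at most $1$, and hence so does $K$. Dunwoody's theorem \cite{Dun} states that a group of cohomological dimension at most $1$ over a nonzero ring acts on a tree with finite stabilisers. The remaining claims are standard consequences \cite{Serre}.
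\end{proof}

\begin{theorem}\label{thmst}
Suppose that (LPA) fails and that $L$ is Morita equivalent over $K$ to $A_K(G)$. Then the isotropy group at some unit $x$ contains a nonabelian free subgroup and a nontrivial element of finite order. If $G$ is Hausdorff, then $x$ can be chosen isolated.
\end{theorem}
\begin{proof}
Take $v,p,q,\theta$ from Lemma \ref{lemp} and $x,\Gamma,n$ from Lemma \ref{lemcorner}. The images of $p$ and $q$ lie in $M_n(K\Gamma_0)$ for some finitely generated subgroup $\Gamma_0$. By Lemma \ref{lemp}(b) this algebra has exponential growth, so $\Gamma_0$ is not virtually cyclic. Being virtually free, $\Gamma_0$ contains a nonabelian free subgroup.

Assume that $\Gamma$ is torsion-free. Then it is free by Lemma \ref{lemtree}. By a theorem of Bass \cite{Bass}, finitely generated projective modules over the group ring of a free group over a principal ideal domain are free. We apply this to $K\Gamma$ and to $K\Gamma[t]$.

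First, it allows us to identify $vLv$ with $M_m(K\Gamma)$ for some $m\geq1$. Let $E_{ij}$ be the matrix units. Then $\theta$ restricts to a unital homomorphism $M_m(K\Gamma)\to M_m(K\Gamma[t])$.

Second, the image of the idempotent $\theta(E_{11})$ is a free $K\Gamma[t]$-module. Its rank is $1$, as one sees by setting $t=0$ and applying the augmentation. So $\theta(E_{11})$ is equivalent to $E_{11}$, and therefore some invertible $u\in M_m(K\Gamma[t])$ satisfies $u\theta(E_{ij})u^{-1}=E_{ij}$ for all $i,j$. The constant term $u(0)$ commutes with the $E_{ij}$. Replacing $u$ by $u(0)^{-1}u$, we may assume that $u(0)=1$.

Now $z\mapsto u\theta(z)u^{-1}$ is induced entrywise by a $K$-algebra homomorphism $\theta':K\Gamma\to K\Gamma[t]$ that becomes the identity at $t=0$. Since $K\Gamma$ is a domain, the units of $K\Gamma[t]$ have degree $0$. Thus $\theta'(\gamma)=\gamma$ for all $\gamma\in\Gamma$, and $\theta'$ is the inclusion. It follows that $\theta(p)=u^{-1}pu$. All coefficients of this polynomial lie in $LpL$, contradicting Lemma \ref{lemp}(c).
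\end{proof}

\begin{corollary}
The Leavitt algebras $L_K(m,n)$ with $2\leq m<n$ are not Morita equivalent over $K$ to any Steinberg algebra. The same holds for the algebra of the weighted graph with one vertex and two loops of weights $1$ and $2$.
\end{corollary}
\begin{proof}
Each of these algebras comes from a weighted graph with one vertex that violates (LPA); for $L_K(m,n)$ take $n$ loops of weight $m$. None is stably finite: in the first case $L^m\cong L^n$, and in the second $f_2f_2^*=1\neq f_2^*f_2$ for the weighted loop $f$. If one of them were Morita equivalent to a Steinberg algebra, then by Lemmas \ref{lemcorner} and \ref{lemtree} it would be a corner of $M_l(K\Gamma)$ with $\Gamma$ locally virtually free. But such a $\Gamma$ is locally residually finite, so $K\Gamma$ is stably finite.
\end{proof}

\begin{example}\label{exgroup}
Let $v$ emit an edge of weight $2$ to a vertex $u$, and edges of weight $1$ to four sinks $s_1,\dots,s_4$. Let $u$ emit edges of weight $1$ to two further sinks $a$ and $b$. This weighted graph violates (LPA). By Lemma \ref{lemmod}, an $L$-module is given by isomorphisms
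\[
M_v\cong Q\oplus\bigoplus_iM_{s_i},\qquad Q\oplus M_v\cong M_u,\qquad M_u\cong M_a\oplus M_b .
\]
Eliminating $M_v$, this is a vector space $M_u$ with two unrelated module structures, one over $M_2(K)\times K^4$ and one over $K^2$. If $\operatorname{char}K\neq2$, these are the group algebras of the dihedral group $D$ of order $8$ and of the cyclic group $C$ of order $2$. So $L$ is Morita equivalent over $K$ to $K[D*C]$, which is a Steinberg algebra. Hence the alternative in Theorem \ref{thmst} does occur.
\end{example}

\section{Summary}

\begin{theorem}\label{main1}
For every bi-separated graph $\dot E$ and every field $K$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\dot E$ satisfies Condition (GLPA).
\item $\A_K(\dot E)\cong L_K(F)$ for some graph $F$.
\item $\A_K(\dot E)$ is Morita equivalent, as a ring, to $L_k(F)$ for some graph $F$ and some commutative unital ring $k$.
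\item $\A_K(\dot E)$ is Morita equivalent, as a ring, to a quotient or a corner of $A_k(G)$ for some commutative unital ring $k$ and some ample groupoid $G$ with abelian isotropy groups.
\item $IJ=JI$ for all ideals $I,J$ of $\A_K(\dot E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thmpres} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Theorem \ref{thmab} and Lemma \ref{lemmor} give (iv)$\Rightarrow$(v). Theorem \ref{thmabs} gives (v)$\Rightarrow$(i).
\end{proof}

\begin{corollary}
\begin{enumerate}[(a)]
\item A Cohn-Leavitt algebra of a separated graph is Morita equivalent to an ordinary Leavitt path algebra iff no cluster has two defects.
\item The algebra of a hypergraph is Morita equivalent to an ordinary Leavitt path algebra iff, after interchanging the sources and ranges of some hyperedges, each hyperedge has exactly one source (counted with multiplicity) and no two hyperedges have the same source.
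\item If $\A_K(\dot E)$ is simple or von Neumann regular, then it is isomorphic to an ordinary Leavitt path algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Here (GLPA1) and (GLPA2) always hold.

(b) Such an interchange does not affect the algebra, and a hypergraph of the stated form is an ordinary graph. Conversely, under (GLPA1) every hyperedge has exactly one source or exactly one range. The lines $\ell_u$ in the proof of Theorem \ref{thmpres} then give the required orientation.

(c) All ideals are idempotent, so $IJ=I\cap J=JI$.
\end{proof}

\begin{theorem}\label{main2}
For every row-finite weighted graph $(E,w)$ and every field $K$ the following are equivalent.
\begin{enumerate}[(i)]
\item $(E,w)$ satisfies Condition (LPA).
\item The conditions of Theorem \ref{main1} hold for $L_K(E,w)$.
\item $L_K(E,w)$ is Morita equivalent over $K$ to $A_K(G)$ for an ample groupoid $G$ each of whose isotropy groups is torsion-free or has no nonabelian free subgroup.
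\item $L_K(E,w)$ is Morita equivalent over $K$ to $A_K(G)$ for a Hausdorff ample groupoid $G$ whose isotropy group at each isolated unit is torsion-free or has no nonabelian free subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{P1}, (i) implies that $L_K(E,w)$ is isomorphic to a Leavitt path algebra, which gives (ii). The groupoid of a graph shows that (ii) implies (iii) and (iv). Each of these implies (i) by Theorem \ref{thmst}.
\end{proof}

\end{document}
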